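# Sharp decay rates for the wave equation with saturated boundary feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study strong solutions of the wave equation under a saturated boundary velocity feedback, of Dirichlet or Neumann type, assuming that the corresponding linear feedback is exponentially stabilizing. We prove that the energy decays exponentially in dimension two, and at least like $t^{-4/(d-2)}$ in dimension $d\ge3$. This rate is optimal for $d=3,4$, even under the classical multiplier condition. In a strictly convex three-dimensional domain actuated on its whole boundary, the decay is exponential. The corresponding exponential estimate fails in every domain of dimension $d\ge4$.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected domain with smooth boundary $\Gamma$. Let $\Gamma_0\subset\Gamma$ be open and nonempty, and put $\Gamma_1=\Gamma\setminus\Gamma_0$. Write $A$ for $-\Delta$ with Dirichlet conditions. We consider $u_{tt}=\Delta u$, with $u=0$ on $\Gamma_1$ and one of two feedbacks on $\Gamma_0$:

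$$
\begin{array}{llll}
\text{(D)}& u=-g(y),& y=-\partial_\nu A^{-1}u_t,& E=\|u\|_{L^2}^2+\|u_t\|_{H^{-1}}^2,\\[2pt]
\text{(N)}& \partial_\nu u=-g(y),& y=u_t,& E=\|\nabla u\|_{L^2}^2+\|u_t\|_{L^2}^2 .
\end{array}
$$

For (N) only, we assume $\overline{\Gamma_0}\cap\overline{\Gamma_1}=\emptyset$, and we take $u$ modulo constants if $\Gamma_1=\emptyset$.

Throughout, $g$ is nondecreasing and globally Lipschitz, with
$$g(0)=0,\qquad |g(s)|\ge\alpha\min(|s|,1)\quad\text{for some }\alpha>0 .$$
The model is the saturation $g(s)=\max(-1,\min(s,1))$.

Both problems generate a nonlinear contraction semigroup $\mathcal S_t$ on the energy space $H$ [VFP, K]. We write $\mathbf u=(u,u_t)$, so that $E=\|\mathbf u\|^2$. A solution is *strong* if it starts in the domain of the generator. For a strong solution we set
$$M=\|\mathbf u(0)\|+\|\mathbf u'(0^+)\| .$$

Our geometric hypothesis is the following.

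**(L)** *The linear problem, with $g(s)=s$, is exponentially stable.*

It holds under the geometric control condition [BLR, A]. It also holds under the multiplier condition [LT1]
$$\overline{\Gamma_0}\cap\overline{\Gamma_1}=\emptyset,\qquad (x-x_0)\cdot\nu\le0\ \text{ on }\Gamma_1, \tag{1.1}$$
and whenever $\Gamma_0=\Gamma$.

### 1.2 Previous results

The best rates I know of for bounded $g$ are the following. They were obtained under multiplier conditions.

* For (N), polynomial decay goes back to Komornik [K, Theorem 9.10]. Xu and Xu [XX] obtain decay faster than any power for $d=2$, and $E=O(t^{-2})$ for $d=3$.
* For (D), Vanspranghe, Ferrante and Prieur [VFP] obtain $E=O(t^{-2})$ for $d=2,3$, and $E=O(t^{-2/(d-2)})$ for $d\ge4$.

General frameworks that combine linear observability with extra integrability of $y$ are given in [DLT] and, recently, in [Ma]. Exponential decay of strong solutions is known for (N) in one dimension, where finite-energy solutions can decay very slowly [VM, CMM]. It is also known for *interior* damping in two dimensions [MV]. I know of no matching lower bound for strong solutions of (D) or (N) when $d\ge2$.

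The concluding section of [VFP] (arXiv version) asks whether (D) is uniformly stable when $g$ grows linearly, and whether it has very slowly decaying solutions when $g$ saturates.

### 1.3 New results

All four theorems hold for both (D) and (N). In Theorems 1 and 2, the constants $C,c>0$ depend only on $\Omega,\Gamma_0,g$.

**Theorem 1 (general domains).** *Assume (L).*

*(a) If $d=2$, every strong solution satisfies*
$$E(t)\le C\,E(0)\,e^{-ct/(1+M)}. \tag{1.2}$$

*(b) If $d\ge3$, every strong solution satisfies*
$$E(t)\le CM^2\Big(1+\frac t{1+M}\Big)^{-4/(d-2)}. \tag{1.3}$$

*(c) If $|g(s)|\ge\alpha|s|$ on $\mathbb R$, then $E(t)\le Ce^{-ct}E(0)$ for all finite-energy solutions, in every dimension.*

**Theorem 2 (convex domains in $\mathbb R^3$).** *Let $\Omega\subset\mathbb R^3$ be convex with positive principal curvatures, and let $\Gamma_0=\Gamma$. Then every strong solution satisfies the exponential estimate (1.2).*

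**Theorem 3 (optimality of the general rate).** *Let $d\in\{3,4\}$. There is a pair $(\Omega,\Gamma_0)$ satisfying (1.1) such that, for every bounded $g$ and every $M_0>0$,*
$$\sup\{E(t): M\le M_0\}\asymp t^{-4/(d-2)},\qquad t\ge1 .$$
*Moreover, for every positive function $\omega(t)=o(t^{-4/(d-2)})$, some strong solution satisfies $\limsup_{t\to\infty}E(t)/\omega(t)=\infty$.*

**Theorem 4 (obstructions in every domain).** *Let $g$ be bounded and $(\Omega,\Gamma_0)$ arbitrary.*

*(a) If $d\ge4$, then for all $T,M_0>0$ there is a nonzero strong solution with $M\le M_0$ and $E(T)\ge E(0)/4$.*

*(b) If $d\ge2$, then for every positive function $\omega(t)\to0$, some finite-energy solution satisfies $\limsup_{t\to\infty}E(t)/\omega(t)=\infty$.*

In dimension three the rate therefore depends on geometry that (L) does not detect. It is exponential in a ball, and exactly $t^{-4}$ in a domain with a focusing mirror. For bounded $g$ on a fully actuated convex domain with positive curvatures, (1.2) holds if and only if $d\le3$. Theorems 1(c) and 4(b) answer the two questions of [VFP].

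I do not prove that (1.3) is optimal for $d\ge5$, and I do not determine the best rate in convex domains for $d\ge4$.

**Method.** Saturated dissipation controls $y$ in $L^2+L^1$; this $L^1$ structure is also emphasized in [Ma]. We prove resolvent estimates with observation in $L^2+L^1$. We convert them into decay by the time cutoff argument of Burq and Zworski [BZ], combined with a frequency splitting as in Nash's inequality. In a convex domain, the boundary integral equation shows that a wave cannot stay concentrated at boundary points. This gains exactly the factor needed in dimension three.

**Notation.** We write $\|\cdot\|_p$ for the $L^p(\Gamma)$ norm and $\|\cdot\|_\Omega$ for the $L^2(\Omega)$ norm. Functions on $\Gamma_0$ are extended by zero. We put $\langle k\rangle=1+|k|$, $r=\operatorname{dist}(\cdot,\Gamma)$ and $\Box=\partial_t^2-\Delta$. Spaces are complexified when needed.

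## 2. Reduction to a fixed frequency

### 2.1 A common framework

We define a Hilbert space $Z\subset H$ and bounded operators $\mathcal L:Z\to H$, $\mathsf f:Z\to L^2(\Gamma_0)$ and $\mathsf y:Z\to L^2(\Gamma)$.

For (D), let $D:L^2(\Gamma)\to L^2(\Omega)$ be harmonic extension, so that $D^*=-\partial_\nu A^{-1}$. The space $Z$ consists of the pairs $X=(u,v)$ with $v\in L^2(\Omega)$ and $u-Df\in H_0^1$ for some, necessarily unique, $f\in L^2(\Gamma_0)$. Set
$$\mathcal LX=(v,-A(u-Df)),\qquad \mathsf fX=f,\qquad \mathsf yX=D^*v .$$

For (N), $Z$ consists of the pairs $(u,v)\in H^2\times H^1$ vanishing on $\Gamma_1$. Set
$$\mathcal LX=(v,\Delta u),\qquad \mathsf fX=\partial_\nu u|_{\Gamma_0},\qquad \mathsf yX=v|_\Gamma .$$

In both cases Green's formula reads
$$\langle\mathcal LX,X'\rangle+\langle X,\mathcal LX'\rangle=\langle\mathsf fX,\mathsf yX'\rangle+\langle\mathsf yX,\mathsf fX'\rangle. \tag{2.1}$$

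The generator of $\mathcal S_t$ is $\mathcal L$ restricted to $\{X\in Z:\mathsf fX=-g(\mathsf yX)\text{ on }\Gamma_0\}$. Strong solutions are Lipschitz in $H$ and bounded in $Z$. They satisfy $\mathbf u'=\mathcal L\mathbf u$ a.e., and both $\|\mathbf u(t)\|$ and $\|\mathcal L\mathbf u(t)\|$ are nonincreasing [VFP, K]. For (N), the $H^2$ regularity follows from $g(v|_\Gamma)\in H^{1/2}(\Gamma)$.

Assume (L). The resolvent of the linear closed loop is then uniformly bounded on $i\mathbb R$. Thus for $k\in\mathbb R$ and $F\in H$ there is $X_F\in Z$ with $(ik-\mathcal L)X_F=F$ and $\mathsf fX_F=-\mathsf yX_F$ on $\Gamma_0$. By (2.1), $\|\mathsf fX_F\|_2^2=\operatorname{Re}\langle F,X_F\rangle$. Hence, uniformly in $k$,
$$\|X_F\|+\|\mathsf fX_F\|_2+\|\mathsf yX_F\|_{L^2(\Gamma_0)}\lesssim\|F\|. \tag{2.2}$$

Call $X\in Z$ a *mode of frequency $k$* if $\mathcal LX=ikX$. No feedback condition is imposed. For a mode we always write $f=\mathsf fX$ and $Y=\mathsf yX$. If we take $X'=X_F$ with $F=X$, the left side of (2.1) equals $-\|X\|^2$. So (2.2) gives
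$$\|X\|\lesssim\|f\|_2+\|Y\|_{L^2(\Gamma_0)}. \tag{2.3}$$

### 2.2 From modes to nonlinear decay

Consider the following property.

**$(R_n)$** *Uniformly over $k\in\mathbb R$, modes $X$ of frequency $k$, and splittings $Y|_{\Gamma_0}=Y_0+Y_1$ in $L^2(\Gamma_0)$,*
$$\|X\|\lesssim\|f\|_2+\|Y_0\|_2+\langle k\rangle^{(n-1)/2}\|Y_1\|_1 .$$

**Proposition 5.** *Assume (L) and $(R_n)$. If $n=2$, then (1.2) holds. If $n>2$, then (1.3) holds with $n$ in place of $d$.*

*Proof.* For any $X\in Z$, put $F=(ik-\mathcal L)X$. Then $X-X_F$ is a mode. By (2.2), whenever $\mathsf yX|_{\Gamma_0}=Y_0+Y_1$,
$$\|X\|\lesssim\|(ik-\mathcal L)X\|+\|\mathsf fX\|_2+\|Y_0\|_2+\langle k\rangle^{(n-1)/2}\|Y_1\|_1. \tag{2.4}$$

Let $\mathbf u$ be a nonzero strong solution, let $T\ge1$, and put $\Sigma=(0,T)\times\Gamma_0$. The energy lost is
$$\delta=E(0)-E(T)=2\int_\Sigma y\,g(y).$$
Write $y_0=y\mathbf 1_{|y|\le1}$ and $y_1=y-y_0$. The assumptions on $g$ give
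$$\|g(y)\|_{L^2(\Sigma)}^2+\|y_0\|_{L^2(\Sigma)}^2+\|y_1\|_{L^1(\Sigma)}\lesssim\delta. \tag{2.5}$$

Let $\chi(t)=\sqrt2\sin(\pi t/T)\mathbf 1_{[0,T]}(t)$, and let $X(k)=\widehat{\chi\mathbf u}(k)\in Z$ be the Fourier transform in time. Then $(ik-\mathcal L)X(k)=\widehat{\chi'\mathbf u}(k)$.

Fix $\lambda\ge1$. For $|k|\le\lambda$, use (2.4) with $Y_j=\widehat{\chi y_j}(k)$, and note that $\|Y_1\|_1\lesssim\delta$ for every $k$. For $|k|>\lambda$, use $\int\|(\chi\mathbf u)'\|^2dt\lesssim TM^2$. Plancherel's theorem gives
$$T(E(0)-\delta)\le\int\chi^2E\,dt\le C\Big(\frac{E(0)}T+\delta+\lambda^n\delta^2+\frac{TM^2}{\lambda^2}\Big),$$
with $C$ independent of $T$. Now fix $T$ with $T^2\ge2C$. For some $C_1\ge1$ we get
$$E(0)\le C_1\big(\delta+\lambda^n\delta^2+M^2\lambda^{-2}\big)\qquad\text{for all }\lambda\ge1. \tag{2.6}$$

Put $e_j=E(jT)/M^2\le1$ and $a=(n-2)/4$. The choice $\lambda^2=2C_1/e_0$ yields
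$$\delta\gtrsim\min\big(E(0),\,E(0)^{1/2}e_0^{n/4}\big)\ge\frac{E(0)\,e_0^{a}}{1+M}.$$
The same argument applies on each interval $[jT,(j+1)T]$ with the same $M$. Thus
$$e_{j+1}\le e_j\Big(1-\frac{c\,e_j^a}{1+M}\Big).$$
For $a=0$ this gives (1.2). For $a>0$ it gives $e_{j+1}^{-a}\ge e_j^{-a}+ac/(1+M)$, and hence (1.3). ∎

**Proof of Theorem 1(c).** Now (2.5) holds with $y_0=y$ and $y_1=0$. Estimate (2.4) with $Y_1=0$ follows from (2.3). So (2.6) holds without the term $\lambda^n\delta^2$. Letting $\lambda\to\infty$ gives $E(T)\le(1-1/C_1)E(0)$. This extends to all solutions by density. ∎

## 3. General domains

Let $\Pi_\mu$ be the spectral projector of $\sqrt{-\Delta_\Gamma}$ onto $[0,\mu]$. We use the standard Bernstein inequality
$$\|\Pi_\mu\|_{L^2\to L^\infty}\lesssim\mu^{(d-1)/2},\qquad\mu\ge1. \tag{3.1}$$

**Lemma 6.** *If $X$ is a mode of frequency $k$ and $\mu\ge2\langle k\rangle$, then*
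$$\|(1-\Pi_\mu)Y\|_2\lesssim\|f\|_2+\mu^{-1/2}\|X\| .$$

*Proof.* On the range of $1-\Pi_\mu$, put $B=(-\Delta_\Gamma-k^2)^{1/2}$. There $B\asymp(1-\Delta_\Gamma)^{1/2}\ge\mu$. Let $\eta$ be a finite sum of eigenfunctions in this range. In a collar of $\Gamma$ set $w=\chi(r)e^{-rB}\eta$, where $\chi$ is a fixed cutoff equal to $1$ near $0$. Then $w|_\Gamma=\eta$ and $\partial_\nu w=B\eta$.

In the collar, $\Delta=\partial_r^2+\Delta_\Gamma+rQ_2+Q_1$, where $Q_j$ is a smooth differential operator of order $j$. Hence $R=(\Delta+k^2)w$ satisfies
$$\|R(r,\cdot)\|_2\lesssim r\|B^2e^{-rB}\eta\|_2+\|Be^{-rB}\eta\|_2 .$$
Since $\int_0^\infty r^{2j}\|B^me^{-rB}\eta\|_2^2\,dr=C_j\|B^{m-j-1/2}\eta\|_2^2$, we obtain
$$\|R\|_\Omega\lesssim\mu^{-1/2}\|B\eta\|_2,\qquad \|rR\|_\Omega+\|w\|_\Omega+\mu\|rw\|_\Omega\lesssim\mu^{-1/2}\|\eta\|_2. \tag{3.2}$$

*Case (N).* Here $\Gamma_0$ is a union of components of $\Gamma$, and $Y$ is supported on it. Take $\eta$ supported on $\Gamma_0$. With $X=(u,v)$, we have $(\Delta+k^2)v=0$ and $\partial_\nu v=ikf$ on $\Gamma_0$. Green's formula gives
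$$|\langle Y,B\eta\rangle|\le|k|\|f\|_2\|\eta\|_2+\|v\|_\Omega\|R\|_\Omega\lesssim\big(\|f\|_2+\mu^{-1/2}\|X\|\big)\|B\eta\|_2 .$$
This is the claim, by duality.

*Case (D).* The function $p=A^{-1}v\in H^2\cap H^1_0$ satisfies
$$(\Delta+k^2)p=-ikDf,\qquad \partial_\nu p=-Y,\qquad\|\nabla p\|_\Omega\le\|X\|. \tag{3.3}$$
Green's formula gives
$$|\langle Y,\eta\rangle|\le|k|\|f\|_2\|D^*w\|_2+\|p/r\|_\Omega\|rR\|_\Omega .$$
Hardy's inequality gives $\|p/r\|_\Omega\lesssim\|X\|$ and $\|w\|_{H^{-1}}\lesssim\|rw\|_\Omega$. By the trace inequality and (3.2),
$$\|D^*w\|_2^2\lesssim\|A^{-1}w\|_{H^1}\|A^{-1}w\|_{H^2}\lesssim\|rw\|_\Omega\|w\|_\Omega\lesssim\mu^{-2}\|\eta\|_2^2 .$$
The claim again follows by duality. ∎

We next recall Rellich's identity. Let $h$ be a smooth real vector field on $\overline\Omega$ with $h=\nu$ on $\Gamma$. For $w\in H^2(\Omega)$ and $F=(\Delta+k^2)w$,
$$
\begin{aligned}
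&\int_\Gamma\Big(|\partial_\nu w|^2+k^2|w|^2-|\nabla_\Gamma w|^2+(\operatorname{div}h)\operatorname{Re}(\bar w\,\partial_\nu w)\Big)\\
&\quad=\operatorname{Re}\int_\Omega\Big(2\sum_{i,j}\partial_ih_j\,\partial_iw\,\partial_j\bar w+\bar w\,\nabla w\cdot\nabla\operatorname{div}h+F\,(2h\cdot\nabla\bar w+\bar w\operatorname{div}h)\Big).
\end{aligned}\tag{3.4}
$$

**Lemma 7.** *For every mode of (D) there is $\varphi\in H^2\cap H_0^1$ such that*
$$\|(\Delta+k^2)\varphi\|_\Omega+\|\partial_\nu\varphi+Y\|_2\lesssim\|f\|_2 .$$
*Moreover, $\|Y\|_2\lesssim\|X\|+\|f\|_2$.*

*Proof.* The open-loop wave equation with Dirichlet input and output $D^*u_t$ is a well-posed linear system with input and output space $L^2(\Gamma)$. Admissibility is proved in [LLT], and boundedness of the input-output map in [A, LT2]. Its semigroup is unitary, so its transfer function is bounded on $\operatorname{Re}s=1$. Explicitly, for $s=1+ik$ and $q=s(s^2+A)^{-1}Df$,
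$$\|\partial_\nu q\|_2\lesssim\|f\|_2\quad\text{uniformly in }k .$$

Pair the equation $sq+s^{-1}Aq=Df$ with $Aq$ and take real parts. This gives $\|\nabla q\|_\Omega^2+|s|^{-2}\|Aq\|_\Omega^2\lesssim\|f\|_2^2$. The equation then gives $|s|\|q\|_\Omega\lesssim\|f\|_2$.

With $p$ as in (3.3), set $\varphi=p-q$. Then $(\Delta+k^2)\varphi=Df-(1+2ik)q$, which proves the first claim. By (3.4),
$$\|\partial_\nu\varphi\|_2\lesssim\|\nabla\varphi\|_\Omega+\|(\Delta+k^2)\varphi\|_\Omega\lesssim\|X\|+\|f\|_2 ,$$
which proves the second. ∎

**Proof of Theorem 1(a),(b).** By Proposition 5, it suffices to prove $(R_d)$. Put $a=\|f\|_2+\|Y\|_{L^2(\Gamma_0)}$. By (2.3), and by Lemma 7 in case (D), we have $\|X\|+\|Y\|_2\lesssim a$.

Write $Y^\flat=\Pi_\mu Y$ and $Y^\sharp=Y-Y^\flat$. On $\Gamma_0$ we have $Y^\flat=Y_0+Y_1-Y^\sharp$. Pairing with $Y^\flat$ and using (3.1) gives
$$\|Y^\flat\|_{L^2(\Gamma_0)}^2\lesssim a\big(\|Y_0\|_2+\mu^{(d-1)/2}\|Y_1\|_1+\|Y^\sharp\|_2\big).$$
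Also $\|Y^\sharp\|_2^2\lesssim a\|Y^\sharp\|_2$. Lemma 6 therefore yields
$$a\lesssim\|f\|_2+\|Y_0\|_2+\mu^{(d-1)/2}\|Y_1\|_1+\mu^{-1/2}a .$$
Take $\mu=N\langle k\rangle$ with $N$ a large constant, and absorb the last term. ∎

## 4. Convex domains in dimension three

Under the hypotheses of Theorem 2 we prove $(R_2)$. For bounded $k$ it follows from $(R_3)$. By complex conjugation we may therefore assume that $k$ is large and positive.

For $x,z\in\Gamma$ put
$$\rho=|x-z|,\qquad c_z=\nu(z)\cdot(z-x)/\rho,\qquad c_x=\nu(x)\cdot(x-z)/\rho .$$
Convexity and positive curvature give $c_x\asymp c_z\asymp\rho$. Derivatives of order $j$ of $c_x/\rho$ and $c_z/\rho$ are $O(\rho^{-j})$.

The single and double layer operators $S$ and $K$ on $\Gamma$ have kernels
$$S(x,z)=\frac{e^{ik\rho}}{4\pi\rho},\qquad K(x,z)=ke^{ik\rho}\,b_K(x,z),\quad b_K=\frac1{4\pi}\Big(i-\frac1{k\rho}\Big)\frac{c_z}\rho. \tag{4.1}$$
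Let $K'$ be the transpose of $K$. We use three published results, each uniform in the frequency.

* **(F1)** On a smooth convex surface with positive principal curvatures, $K$ and $K'$ are bounded on $L^2(\Gamma)$. See [G, Chapter 4] and [GS].
* **(F2)** The double layer potential is bounded from $L^2(\Gamma)$ to $L^2(\Omega)$. See [HT, Theorem 1.2].
* **(F3)** On a compact surface, the Riesz means $(1+\mu^{-2}\Delta_\Gamma)_+^\gamma$ are bounded on $L^1$ when $\gamma>1/2$. See [S]. We use $\gamma=1$.

Put $\Theta_\mu=(1+\mu^{-2}\Delta_\Gamma)_+^{1/2}$.

### 4.1 A non-concentration estimate

**Lemma 8.** *Let $\mathsf K=-2K$ or $2K'$, let $k\le\mu\le4k$, and let $Y=Y_0+Y_1$ in $L^2(\Gamma)$. Then*
$$\|\Theta_\mu Y\|_2\lesssim\|\Theta_\mu(1-\mathsf K)Y\|_2+\|Y_0\|_2+k^{1/2}\|Y_1\|_1 .$$

*Proof.* Put $\eta=\Theta_\mu^2Y_1$. By (F3), $\|\eta\|_1\lesssim\|Y_1\|_1$. By (3.1) and its dual, $\|\eta\|_\infty\lesssim k^2\|Y_1\|_1$.

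The kernel of $\mathsf K$ is $O(k+\rho^{-1})$. Splitting at $\rho=1/k$ gives
$$\|\mathsf K^*\eta\|_\infty\lesssim k\|\eta\|_1+k^{-1}\|\eta\|_\infty\lesssim k\|Y_1\|_1 .$$
Consequently
$$\|\Theta_\mu Y_1\|_2^2=\langle(1-\mathsf K)Y_1,\eta\rangle+\langle Y_1,\mathsf K^*\eta\rangle\le\|\Theta_\mu(1-\mathsf K)Y_1\|_2\|\Theta_\mu Y_1\|_2+Ck\|Y_1\|_1^2 .$$
So $\|\Theta_\mu Y_1\|_2\lesssim\|\Theta_\mu(1-\mathsf K)Y_1\|_2+k^{1/2}\|Y_1\|_1$. Substitute $Y_1=Y-Y_0$ in the two $L^2$ norms and use (F1). ∎

**Proof of Theorem 2 for (D).** Take $\varphi$ from Lemma 7 and put $F=(\Delta+k^2)\varphi$. Let $\mathcal NF$ be the convolution of $F\mathbf 1_\Omega$ with $e^{ik|x|}/(4\pi|x|)$. Green's representation formula and the jump relation give
$$(1-2K')\partial_\nu\varphi=-2\,\partial_\nu\mathcal NF .$$
The map $\partial_\nu\mathcal N$ is the transpose of the double layer potential. So (F1), (F2) and Lemma 7 imply $\|(1-2K')Y\|_2\lesssim\|f\|_2$.

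We have $\|\Pi_{3k}Y\|_2\lesssim\|\Theta_{4k}Y\|_2$. Hence (2.3) and Lemmas 6 and 8 give
$$\|X\|\lesssim\|f\|_2+\|Y_0\|_2+k^{1/2}\|Y_1\|_1+k^{-1/2}\|X\| .$$
For large $k$ this is $(R_2)$, and Proposition 5 applies. ∎

### 4.2 A weighted bound for the single layer operator

The Neumann problem involves $kS$, which is not uniformly bounded on $L^2$ because of glancing rays. The weight $\Theta_k$ removes this loss completely.

**Lemma 9.** *For large $k$, $\ \|\Theta_k\,kS\|_{L^2\to L^2}\lesssim1$.*

*Proof.* Put $P=1+k^{-2}\Delta_\Gamma$ and $W=|P|+k^{-2/3}$. For $w=2^jk^{-2/3}$, $j\ge0$, let $Q_w$ be the spectral projector of $W$ onto $[w,2w)$.

For $k^{-1}\le\theta\lesssim1$, let $\mathcal O_\theta$ be the class of operators $U_b$ with kernel $k\theta^{-1}e^{ik\rho}b(x,z)$, where
$$\operatorname{supp}b\subset\{\theta/2\le\rho\le2\theta\},\qquad|\nabla^jb|\le C_j\theta^{-j}.$$
Set $m_\theta=\theta^2+(k\theta)^{-1}$, and note that $m_\theta\ge k^{-2/3}$.

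*Step 1: every $U\in\mathcal O_\theta$ satisfies $\|U\|\lesssim m_\theta^{-1/2}$.* Use a partition of unity of bounded overlap, with patches whose diameter is a small fixed multiple of $\theta$. Each patch interacts with boundedly many others. It is thus enough to treat one pair of patches, in coordinates dilated by $1/\theta$.

The kernel of $U_b$ is $\theta^{-1}(b/b_K)K(x,z)$, and $|b_K|\asymp1$ on the support of $b$. The localized function $b/b_K$ has bounded derivatives in the dilated coordinates. Its Fourier series writes it as a sum of products of a bounded function of $x$ and a bounded function of $z$, with uniformly summable coefficients. So (F1) gives $\|U\|\lesssim\theta^{-1}$. This is the claim for $\theta\ge k^{-1/3}$.

For $\theta<k^{-1/3}$, use dilated tangent-plane coordinates $\tilde x,\tilde z$. The operator becomes $k\theta$ times an oscillatory integral operator with phase $k\theta\,\Phi$, where $\Phi=|\tilde x-\tilde z|+O(\theta)$ in $C^\infty$. Choose the first axis perpendicular to the segment joining the patches. Then $|\partial_{\tilde x_1}\partial_{\tilde z_1}\Phi|\gtrsim1$. Apply Hörmander's $L^2$ estimate for nondegenerate phases [H] in this one variable, and Minkowski's inequality in the other. This gives $\|U\|\lesssim k\theta\,(k\theta)^{-1/2}$, as required.

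*Step 2: localization in $W$.* Since $|\nabla_{\Gamma,z}\rho|^2=1-c_z^2$, applying $P$ to the kernel in the variable $z$ gives
$$U_bP=\theta^2U_{c_z^2b/\theta^2}+(k\theta)^{-1}U',\qquad U'\in\mathcal O_\theta. \tag{4.2}$$
By Step 1, $\|UW\|\le\|UP\|+k^{-2/3}\|U\|\lesssim m_\theta^{1/2}$. Therefore
$$\|UQ_w\|\lesssim\min\big(m_\theta^{-1/2},\,m_\theta^{1/2}/w\big). \tag{4.3}$$
Since $c_z\asymp\theta$, we may also apply (4.2) to the amplitude $\theta^2b/c_z^2$ and solve for $U_b$. When $\theta\ge k^{-1/3}$ we have $(k\theta)^{-1}\le w$, and we obtain
$$\|UQ_w\|\lesssim\min\big(\theta^{-1},\,w\theta^{-3}\big)\qquad(\theta\ge k^{-1/3}). \tag{4.4}$$

*Step 3: summing over scales.* A dyadic partition in $\rho$ gives $kS=\mathsf T_0+\mathsf T$. Here $\mathsf T_0$ has kernel supported in $\rho\le1/k$, and is uniformly bounded by Schur's test. The remainder is $\mathsf T=\sum_\theta U_\theta$, summed over $\theta=2^j/k\lesssim1$. Each $U_\theta$ lies in $\mathcal O_\theta$, and its kernel $\phi_\theta(\rho)$ depends only on $\rho$.

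Each dyadic interval contains boundedly many of the numbers $m_\theta$. So (4.3) gives
$$\|\mathsf TQ_w\|\lesssim w^{-1/2}. \tag{4.5}$$

Let $\varkappa$ be the sum of the principal curvatures. Then $\Delta_{\Gamma,z}\rho=(1+c_z^2)/\rho-\varkappa(z)c_z$. Thus $[P,U_\theta]$ has kernel
$$k^{-2}\Big[(\phi_\theta'/\rho-\phi_\theta'')(c_x^2-c_z^2)-\phi_\theta'\,\big(\varkappa(x)c_x-\varkappa(z)c_z\big)\Big],$$
so it belongs to $\theta^2\mathcal O_\theta$. Step 1 and (4.4) now give
$$\|[P,\mathsf T]Q_w\|\lesssim\sum_{\theta<k^{-1/3}}\theta^2(k\theta)^{1/2}+\sum_{\theta\ge k^{-1/3}}\min(\theta,w/\theta)\lesssim w^{1/2}. \tag{4.6}$$

*Step 4: almost orthogonality.* Let $J=Q_{w'}\mathsf TQ_w$, and note that $0\le\Theta_k\le W^{1/2}$. If $w'\le2w$, then (4.5) gives $\|\Theta_kJ\|\lesssim(w'/w)^{1/2}$.

If $w'\ge4w$, use $PJ-JP=Q_{w'}[P,\mathsf T]Q_w$. We have $|P|\ge w'-w$ on the range of $Q_{w'}$, and $|P|\le2w$ on the range of $Q_w$. By (4.6), $(w'-3w)\|J\|\lesssim w^{1/2}$. Hence $\|\Theta_kJ\|\lesssim(w/w')^{1/2}$.

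Schur's test for the block matrix $(\Theta_kQ_{w'}\mathsf TQ_w)_{w',w}$ completes the proof. ∎

**Proof of Theorem 2 for (N).** A mode can be written $X=(u,iku)$, with $(\Delta+k^2)u=0$, $\partial_\nu u=f$ and $Y=iku|_\Gamma$. Green's representation formula gives $(1+2K)Y=2ikSf$. By Lemmas 8 and 9,
$$\|\Theta_kY\|_2\lesssim\|f\|_2+\|Y_0\|_2+k^{1/2}\|Y_1\|_1. \tag{4.7}$$

We claim that there is a smooth function on $\overline\Omega$ with positive definite Hessian, whose gradient $h$ equals $\nu$ on $\Gamma$. Take $\epsilon$ small and $\psi$ smooth, constant on $(-\infty,-\epsilon]$, with $\psi''>0$ on $(-\epsilon,0]$ and $\psi'(0)=1$. The Hessian of $\psi(-r)$ is nonnegative. It is positive definite where $r<\epsilon$, by the curvature hypothesis. Add a small positive multiple of $\chi(x)|x|^2$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ for $r\ge\epsilon/2$. This proves the claim.

Apply (3.4) with this $h$, and observe that
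$$\int_\Gamma\big(k^2|u|^2-|\nabla_\Gamma u|^2\big)=\langle PY,Y\rangle\le\|\Theta_kY\|_2^2 .$$
We also have $k^2\|u\|_\Omega^2=\|\nabla u\|_\Omega^2-\operatorname{Re}\langle f,u\rangle$, together with $\|u\|_\Omega\le\|X\|/k$ and $\|u\|_2\lesssim\|X\|$. It follows that
$$\|X\|^2\lesssim\|\Theta_kY\|_2^2+\|f\|_2^2+\|f\|_2\|X\|+k^{-1}\|X\|^2 .$$
For large $k$, this and (4.7) give $(R_2)$. Proposition 5 applies. ∎

## 5. Lower bounds

In this section $|g|\le G$.

### 5.1 Pulses that a bounded feedback cannot damp

Let $\varphi$ be real and smooth on $[0,T]\times\overline\Omega$, and suppose that it satisfies the uncontrolled boundary conditions. We associate with it a state $\Psi(t)\in Z$.

* For (D), we require $\varphi=0$ on $\Gamma$ and set $\Psi=(-\varphi_t,-\Delta\varphi)$. Then $\mathsf y\Psi=-\partial_\nu\varphi$.
* For (N), we require $\varphi=0$ on $\Gamma_1$ and $\partial_\nu\varphi=0$ on $\Gamma_0$, and set $\Psi=(\varphi,\varphi_t)$. Then $\mathsf y\Psi=\varphi_t$.

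In both cases $\mathsf f\Psi=0$, $\|\Psi\|=\|\nabla_{t,x}\varphi\|_\Omega$ and $\|\Psi'-\mathcal L\Psi\|=\|\Box\varphi\|_\Omega$.

Call $\varphi$ a *$(\lambda,T,\ell)$-pulse* if its initial data vanish near $\Gamma$ and, with $\zeta=\Psi(0)$,
$$\|\zeta\|=1,\qquad\|\mathcal L\zeta\|\le C_0\lambda,\qquad\int_0^T\|\Box\varphi\|_\Omega\,dt\le\frac14,\qquad\int_0^T\|\mathsf y\Psi\|_{L^1(\Gamma_0)}\,dt\le\ell .$$
In each construction below, $C_0$ is independent of $\lambda\ge1$.

The vector $\zeta$ lies in the real linear space $Z_0=\{X\in Z:\mathsf fX=0,\ \mathsf yX=0\}$. This space consists of strong initial data, and it is complete for the graph norm of $\mathcal L$.

**Lemma 10.** *If $\varepsilon\ge16G\ell$ and $X\in Z_0$, then $\|\mathcal S_T(X+\varepsilon\zeta)-\mathcal S_TX\|\ge\varepsilon/2$.*

*Proof.* Let $\mathbf w(t)$ be the difference of the two solutions. Then $\|\mathbf w\|\le\varepsilon$ by contraction, and $|\mathsf f\mathbf w|\le2G$. By (2.1),
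$$\frac d{dt}\langle\mathbf w,\Psi\rangle=\langle\mathsf f\mathbf w,\mathsf y\Psi\rangle+\langle\mathbf w,\Psi'-\mathcal L\Psi\rangle .$$
So $\langle\mathbf w(T),\Psi(T)\rangle\ge\varepsilon-2G\ell-\varepsilon/4\ge5\varepsilon/8$. The energy inequality gives $\|\Psi(T)\|\le5/4$. ∎

**Normalization.** We will construct complex functions that satisfy the boundary conditions, have initial energy $\asymp1$, and are $O(\lambda^{-\infty})$ with all derivatives near $\{0\}\times\Gamma$. Their initial second derivatives will be $O(\lambda)$ in $L^2$.

Multiply such a function by $1-\chi_1(t)\chi_2(r)$, where the $\chi_i$ have small support and equal $1$ near $0$. Then take whichever of the real and imaginary parts has more initial energy, and normalize. The result is a pulse, provided the $L^1_tL^2_x$ norm of $\Box\varphi$ was small enough.

### 5.2 A focusing mirror: proof of Theorem 3

**The domain.** Write $x=(x',x_d)$, and let $B^+$ be the upper half of the open unit ball. Let $O\subset\{x_d>0\}$ be a smooth bounded convex domain containing $5B^+$.

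Let $\mathcal K$ be a smooth compact obstacle in $\{|x|\ge1\}\cap B(2e_d,3/2)$, strictly star-shaped about $2e_d$, whose boundary contains a cap $\{|x|=1,\ |x'|<3\epsilon,\ x_d>0\}$. To obtain it, start from the unit ball about $2e_d$. In directions near $-e_d$, smoothly increase its radial function until it equals the distance to the unit sphere along the ray.

Set $\Omega=O\setminus\mathcal K$, $\Gamma_0=\partial O$ and $\Gamma_1=\partial\mathcal K$. Then (1.1) holds with $x_0=2e_d$. The cap reflects waves leaving $0\in\Gamma_0$ back to $0$.

**Lemma 11.** *In this domain, $(\lambda,T,CT\lambda^{-d/2})$-pulses exist whenever $1\le T\le c\lambda$. The constants $c,C,C_0$ are independent of $T$ and $\lambda$.*

*Proof.* Let $\varsigma=-1$ for (D) and $\varsigma=1$ for (N). Choose $0\ne b\in C_c^\infty(1,2)$. Choose a smooth $\beta\neq0$ on the unit sphere, depending only on $\vartheta_d$, supported in $|\vartheta'|\le\epsilon/2$, with $\beta(-\vartheta)=\varsigma\beta(\vartheta)$. The free wave
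$$V_0(t,x)=\int e^{i(x\cdot\xi-t|\xi|)}\,b(|\xi|)\,\beta(\xi/|\xi|)\,d\xi$$
has parity $\varsigma$ in $x_d$. By nonstationary phase, all its derivatives are $O\big((1+\big||t|-|x|\big|)^{-N}\big)$ for every $N$, and
$$|\partial^\gamma V_0|\lesssim(1+|t|+|x|)^{-N}\qquad\text{where }|x'|\ge\epsilon|x|. \tag{5.1}$$

Stationary phase on the sphere gives, for $s\ge1$ and $|\vartheta|=1$,
$$V_0(t,s\vartheta)=s^{-(d-1)/2}\beta(\vartheta)\big[c_+h(t-s)+\varsigma c_-h(t+s)\big]+R(t,s,\vartheta). \tag{5.2}$$
Here $h$ is a Schwartz function and $c_\pm=(2\pi)^{(d-1)/2}e^{\mp i\pi(d-1)/4}$. The remainder and its $(t,\vartheta)$-derivatives are $O\big(s^{-(d+1)/2}\sum_\pm(1+|t\mp s|)^{-N}\big)$.

Let $\tau=-\varsigma c_+/c_-$, which has modulus one. Define
$$V(t,x)=\lambda^{d/2-1}\sum_{j\in\mathbb Z}\tau^j\,V_0\big(\lambda(t+\tfrac12-2j),\lambda x\big).$$
On $|x|=1$, the leading outgoing term of index $j$ in (5.2) cancels the leading incoming term of index $j+1$. Hence
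$$|\partial_t^a\partial_\vartheta^\gamma V(t,\vartheta)|\lesssim\lambda^{a-3/2}m(t),\qquad m(t)=\sum_j\big(1+\lambda|t-\tfrac12-2j|\big)^{-N}. \tag{5.3}$$

Choose $\kappa(x')$ supported in $|x'|<2\epsilon$ and equal to $1$ for $|x'|\le\epsilon$. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. On $B^+$ set
$$\varphi=\kappa(x')\Big[V(t,x)-\chi\big(\lambda(|x|-1)\big)\,V(t,x/|x|)\Big],$$
and extend $\varphi$ by zero to $\Omega$. For large $\lambda$, this function is smooth and satisfies the uncontrolled boundary conditions.

By (5.1), $\Box(\kappa V)=O(\lambda^{-\infty})$ on $B^+$, uniformly in $t$. By (5.3), $\Box$ of the correction term is $O(\lambda^{1/2}m(t))$, and it is supported in a layer of width $O(1/\lambda)$. Thus
$$\int_0^T\|\Box\varphi\|_\Omega\,dt\lesssim T/\lambda .$$

On $\Gamma_0$, only the flat part contributes. There (5.1) gives
$$|\nabla_{t,x}\varphi|\lesssim\lambda^{d/2}\sum_j\big(1+\lambda|t+\tfrac12-2j|+\lambda|x'|\big)^{-N}.$$
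The integral of the right side over $(0,T)\times\mathbb R^{d-1}$ is $O(T\lambda^{-d/2})$.

For $t$ near $0$, only the term $j=0$ matters on $B^+$. It is concentrated near $\{|x|=\tfrac12,\ |x'|\le\epsilon|x|\}$, away from $\Gamma$. Its energy in the half-space is a positive constant independent of $\lambda$, and its second derivatives are $O(\lambda)$ in $L^2$. The normalization of §5.1 finishes the proof. ∎

**The worst-case rate.** The upper bound in Theorem 3 follows from Theorem 1(b). For the lower bound, given $T\ge1$ and $a>0$, take
$$\lambda=(16GCT/a)^{2/(d-2)},\qquad\varepsilon=a/\lambda .$$
Since $d\le4$, there is $a_0>0$ such that $T\le c\lambda$ for all $T\ge1$ and $a\le a_0$. The pulse of Lemma 11 then has $16G\ell=\varepsilon$.

The solution with data $\varepsilon\zeta$ has $M\le(1+C_0)a$. By Lemma 10 with $X=0$,
$$E(T)\ge\varepsilon^2/4=c_aT^{-4/(d-2)} .$$
Fixing $a$ small in terms of $M_0$ proves the first assertion.

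**A single slow solution.** Take $a_j=2^{-j}a_0$. Choose $T_j\to\infty$ so fast that the corresponding $\varepsilon_j$ satisfy
$$\varepsilon_j^2\ge j\,\omega(T_j),\qquad\varepsilon_{j+1}\le\varepsilon_j/10. \tag{5.4}$$
Let $\zeta_j$ be the initial states of the corresponding pulses, and put $X_0=0$. By Lemma 10 we can choose inductively
$$X_j\in\{X_{j-1},\,X_{j-1}+\varepsilon_j\zeta_j\}\quad\text{with}\quad\|\mathcal S_{T_j}X_j\|\ge\varepsilon_j/4 .$$
Since $\sum a_j<\infty$, the sequence converges in $Z_0$ to a strong initial state $X_\infty$. We have $\|X_\infty-X_j\|\le\varepsilon_j/9$. By contraction, $\|\mathcal S_{T_j}X_\infty\|\ge\varepsilon_j/8$. Thus $E(T_j)\ge j\,\omega(T_j)/64$. ∎

### 5.3 Arbitrary domains: proof of Theorem 4

**Lemma 12.** *In any domain and for any fixed $T$, $(\lambda,T,C_T\lambda^{-(d+1)/4})$-pulses exist for all large $\lambda$.*

*Proof.* Choose a unit-speed billiard trajectory on a neighborhood of $[0,T]$ that lies in $\Omega$ at times $0$ and $T$, and has finitely many reflections, all transversal. Almost every trajectory has these properties [CFS, Chapter 6]. Denote its segments by $\gamma_j$, and let $\gamma_{j-1}$ meet $\gamma_j$ at $q_j\in\Gamma$ at time $t_j$. Let $\varrho_j$ be the distance to the line containing $\gamma_j$.

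The standard construction of reflected Gaussian beams [R, BB] provides smooth complex phases $\psi_j(x)$ and amplitudes $a_j(x)$ near $\gamma_j$. On the segment, $\psi_j(\gamma_j(t))=t$, $\nabla\psi_j=\dot\gamma_j$ and $a_j\ne0$. Near it,
$$\operatorname{Im}\psi_j\gtrsim\varrho_j^2,\qquad\nabla\psi_j\cdot\nabla\psi_j=1+O(\varrho_j^3),\qquad2\nabla\psi_j\cdot\nabla a_j+a_j\Delta\psi_j=O(\varrho_j).$$
On $\Gamma$ near $q_j$, we have $\psi_j-\psi_{j-1}=O(|x-q_j|^3)$. Finally, $a_j(q_j)=\mp a_{j-1}(q_j)$, with the minus sign for a Dirichlet condition and the plus sign for a Neumann condition.

Cut off each $a_j$ in a thin tube around a slight extension of $\gamma_j$. Let $h(s)=\int e^{-i\tau s}b(\tau)\,d\tau$ with $0\neq b\in C_c^\infty(1,2)$. This function and its derivatives decay rapidly in $\operatorname{Im}s\le0$. Put
$$V=\lambda^{(d-3)/4}\sum_ja_j(x)\,h\big(\lambda(t-\psi_j(x))\big).$$

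Each profile is bounded by a constant times the weight
$$m_j=\big(1+\lambda|t-\operatorname{Re}\psi_j|+\lambda\varrho_j^2\big)^{-N}.$$
The integral of $m_j$ over its tube at a fixed time is $O(\lambda^{-(d+1)/2})$. By transversality, so is its integral over the part of $\mathbb R\times\Gamma$ in the tube. Each factor $\varrho_j$ gains $\lambda^{-1/2}$. It follows that the initial energy is $\asymp1$, the initial second derivatives are $O(\lambda)$ in $L^2$, and
$$\sup_{[0,T]}\|\Box V\|_\Omega\lesssim\lambda^{-1/2},\qquad\int_0^T\|\nabla_{t,x}V\|_1\,dt\lesssim\lambda^{-(d+1)/4}.$$

It remains to correct the boundary condition. Near $q_j$, let $e=V|_\Gamma$ for a Dirichlet condition, and $e=\lambda^{-1}\partial_\nu V$ for a Neumann condition. The matching relations give, for $a\le2$,
$$|\nabla_{t,\Gamma}^ae|\lesssim\lambda^{(d-3)/4-1/2+a}\,m_j .$$
Add to $V$ the term $-\chi(\lambda r)e$ in the first case, and $\lambda r\chi(\lambda r)e$ in the second. Here $\chi$ is a cutoff equal to $1$ near $0$. The boundary condition now holds exactly, and the trace bound is preserved.

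The d'Alembertian of the added term is $O(\lambda^{(d+3)/4}m_j)$, on a layer of width $O(1/\lambda)$. It is therefore $O(1)$ in $L^2_{t,x}$. It is also $O(\lambda^{-\infty})$ outside $|t-t_j|\le\lambda^{-1/3}$. So its $L^1_tL^2_x$ norm is $O(\lambda^{-1/6})$. The normalization of §5.1 finishes the proof. ∎

**Proof of Theorem 4.** (a) Take $\varepsilon=M_0/((1+C_0)\lambda)$. Since $(d+1)/4>1$, we have $\varepsilon\ge16GC_T\lambda^{-(d+1)/4}$ for large $\lambda$. The solution with data $\varepsilon\zeta$ has $M\le M_0$. Lemma 10 gives $E(T)\ge\varepsilon^2/4=E(0)/4$.

(b) Take $\varepsilon_j=10^{-j}$, and choose $T_j\to\infty$ so that (5.4) holds. By Lemma 12 there are pulses on $[0,T_j]$ with $16G\ell_j\le\varepsilon_j$. Repeat the selection of the $X_j$ from §5.2. The sequence now converges in $H$, and the solution issued from its limit satisfies $E(T_j)\ge j\,\omega(T_j)/64$. ∎
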